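\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\operatorname}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\Si}{\Sigma}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{A telescoping proof of the Witten asymptotic conjecture for Seifert manifolds with one exceptional fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Charles's asymptotic expansion for the $\op{SU}(2)$ Witten-Reshetikhin-Turaev invariant of a Seifert manifold with one exceptional fiber and nonzero Euler number, including the leading coefficients. We define a periodic step function by a contour integral and write that its jumps add up to zero. The resulting identity holds at every level, and its terms correspond to the components of the character variety. The singular components need no separate analysis.
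\end{abstract}

According to Witten \cite{Wi1}, the quantum invariant of a closed $3$-manifold should behave at large level as a sum of oscillating terms, one for each component of the space of flat connections. For Seifert manifolds with one exceptional fiber and nonzero Euler number, Charles \cite{Ch} proved a precise form of this prediction, in which the irreducible components contribute through symplectic volumes. His proof uses Lagrangian states on a torus, together with a discrete stationary phase method designed for the singular components. Here we obtain the same expansion from the residue theorem and Gaussian integrals in one variable.

\subsubsection*{Statement of the main result}

Fix $g \geqslant 2$ and coprime integers $a \neq 0$ and $b \geqslant 1$, and choose integers $c,d$ with $ac+bd=1$. Let $\Si$ be a compact oriented surface of genus $g$ bounded by one circle $C$. Put $\mu=[C]$ and $\lambda=[S^1]$ in $H_1(C\times S^1)$. The Seifert manifold $S$ is the Dehn filling of $\Si\times S^1$ along $a\mu+b\lambda$, with the product orientation. Its invariant at level $k-2$ is written $Z_k(S)$.

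Let $X$ be the set of components of $\mo(S)=\op{Hom}(\pi_1(S),\op{SU}(2))/\op{SU}(2)$. The Chern-Simons invariant $\op{CS}\in\R/2\pi\Z$ is constant on each component, and so are the angles $\alpha,\beta\in[0,\pi]$ defined by
$$ \op{tr}\rho(\lambda)=2\cos\alpha,\qquad \op{tr}\rho(\mu)=2\cos\beta .$$
These angles split $X$ into four subsets, as follows (Lemma \ref{lem:components}).
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
 & \alpha & \beta & \text{number of components} & \text{dimension}\\ \hline
X_1 & \neq 0,\pi & 0 & \lfloor (b-1)/2\rfloor & 2g\\ \hline
X_2 & 0 \text{ or } \pi & \neq 0,\pi & |a|-1 & 6g-4\\ \hline
X_3 & 0 \text{ or } \pi & 0 & 2 \text{ for even } b,\ 1 \text{ for odd } b & 6g-6\\ \hline
X_4 & 0 \text{ or } \pi & \pi & 0 \text{ for even } b,\ 1 \text{ for odd } b & 6g-6\\ \hline
\end{array}
\]
The components in $X_1$ are abelian, and those in $X_3$ are the singular ones.

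For $s\in[0,1]$, let $\mo(\Si,s)$ be the space of conjugacy classes of morphisms $\pi_1(\Si)\to\op{SU}(2)$ whose trace on $C$ is $2\cos(\pi s)$. For $0<s<1$, let $v_g(s)$ be its symplectic volume, normalized as in Section \ref{sec:vol}. The function $v_g$ has a $\mathcal{C}^1$ extension to $[0,1]$.

\begin{theo}\label{theo:main}
There are complex numbers $a_\ell(x)$ and $b_\ell(x)$ such that, as $k\to\infty$,
\begin{align*}
Z_k(S)={}&\sum_{x\in X}e^{ik\op{CS}(x)}\Bigl(\frac{k}{2\pi}\Bigr)^{n(x)}\sum_{\ell\geqslant0}a_\ell(x)k^{-\ell}\\
&+\sum_{x\in X_3}e^{ik\op{CS}(x)}\,k^{2g-3/2}\sum_{\ell\geqslant0}b_\ell(x)k^{-\ell}+\bigo(k^{-\infty}).
\end{align*}
The exponents, and the leading coefficients up to eighth roots of unity, are
\[
\renewcommand\arraystretch{1.5}
\begin{array}{|c|c|c|}
\hline
 & n(x) & a_0(x)\\ \hline
X_1 & g-1/2 & 2\pi^{g-1/2}\,b^{-1/2}\,(\sin\alpha)^{1-2g}\sin(c\alpha)\\ \hline
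X_2 & 3g-2 & |a|^{-1/2}\,v_g(\beta/\pi)\sin(d\beta)\\ \hline
X_3 & 3g-3 & (4\pi)^{-1}|a|^{-3/2}\,v_g'(0)\\ \hline
X_4 & 3g-3 & (4\pi)^{-1}|a|^{-3/2}\,v_g'(1)\\ \hline
\end{array}
\]
and
$$ b_0(x)=\frac{1}{\sqrt2}\,b^{g-3/2}\,|a|^{-g}\,\pi^{1-g}\,\frac{(g-1)!}{(2g-2)!}.$$
\end{theo}

A common eighth root of unity depends on the framing. The relative phases, which are left open in \cite{Ch}, are given by Proposition \ref{prop:leading}.

This is the main theorem of \cite{Ch}. Where the introduction of that paper differs from its body, we follow the body: the coefficients $a_\ell$ go with powers of $k/2\pi$, and $\alpha$ is the angle of the fiber. We have also corrected two slips in the second sum, as it is printed in the version of May 2016. The phase $e^{ik\op{CS}(x)}$ is absent there, which matters when $b\equiv2 \bmod 4$, and $b_0$ has $\sqrt2$ in place of $1/\sqrt2$. Both corrections are tested on examples at the end of Section \ref{sec:asymp}.

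\subsubsection*{Comparison with earlier results}

Rozansky \cite{Ro} derived the expansion for general Seifert manifolds, with the irreducible contributions written as residues. He regularizes the sum, applies the Poisson formula, deforms infinitely many contours and resums the poles that are crossed. Hansen \cite{Ha2} supplied the error estimates and identified the phases. The residues and Gamma factors of Section \ref{sec:asymp} have counterparts in these papers.

The closest argument to ours is that of Lawrence and Rozansky \cite{LR}. It is much shorter, and it applies whenever the multiplicities of the fibers are coprime, see the introduction of \cite{Ha2}. As in the evaluation of Gauss sums by Kronecker and by Mordell \cite{Mo}, the sum is viewed as a sum of residues between two parallel lines. We borrow this idea and the integration kernel. For homology spheres, the expansion of \cite{LR} is developed further in \cite{AHLMSS}.

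With a fixed kernel, this method produces in our situation $b$ integrals on a common line. Each of them must then be moved to its own saddle point, and the new residues must be combined with the old ones. Our modification, which we have not found in the literature, is to change the kernel as the line moves. Every integral then appears directly at its saddle point, and every pole is crossed exactly once. The residue at that pole already has the Bernoulli polynomial of Witten's volume formula as its leading coefficient. No regularization, cutoff or resummation is needed, and the only error estimate is Taylor's formula under a Gaussian integral.

We use no result of \cite{Ch}. Our inputs are the gluing and Verlinde formulas, and the classical facts about flat connections stated in Section \ref{sec:geom}.

\subsubsection*{Sketch of the proof}

Take $a>0$. Up to an explicit factor, $Z_k(S)$ is the sum of
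$$ e^{2\pi ikabt^2}\,\frac{\sin(2\pi t)}{\sin^{2g-1}(2\pi at)}$$
over the points $t\in\frac1{2ka}\Z/\Z$ where the denominator does not vanish. We construct a step function on $\R/\Z$ with three kinds of jumps:
\begin{itemize}
\item the terms of this sum;
\item a residue at each point of $\frac1{2a}\Z/\Z$;
\item a Gaussian integral at each point of $\frac1b\Z/\Z$.
\end{itemize}
The total jump is zero, so $Z_k(S)$ is a sum of $2a$ residues and $b$ integrals.

The variable $t$ is the holonomy parameter of the exceptional fiber, and the last two sets, taken modulo $t\mapsto-t$, together form $X$. The set $X_3$ is their intersection. A singular component therefore contributes both a residue and an integral, and this accounts for its two series.

\subsubsection*{Outline of the paper}

Section \ref{sec:wrt} writes $Z_k(S)$ as a weighted Gauss sum. Section \ref{sec:recip} proves the reciprocity formula on which everything rests, and Section \ref{sec:asymp} expands its terms. In Section \ref{sec:geom} we identify the volumes, the components and the Chern-Simons invariants, and conclude.

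\section{The invariant as a weighted Gauss sum}\label{sec:wrt}

The space attached to the torus $C\times S^1$ has an orthonormal basis $e_1,\dots,e_{k-1}$. The generators $\sS=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\sT=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $\op{SL}(2,\Z)$ act by
$$\rho_k(\sS)e_\ell=\sum_{m=1}^{k-1}S_{m,\ell}\,e_m,\quad S_{m,\ell}=\sqrt{\frac2k}\,\sin\frac{\pi m\ell}{k},\qquad \rho_k(\sT)e_\ell=e^{i\pi(\ell^2-1)/2k}e_\ell .$$
The matrix $\rho_k(\sS)$ is real, symmetric and of square one. For $U\in\op{SL}(2,\Z)$, we define $\rho_k(U)$ by writing $U$ as a word in $\sS,\sT^{\pm1}$, independently of $k$. The gluing and Verlinde formulas \cite{Wi1,RT,FG,Ha1} give
\begin{equation}\label{eq:gluing}
Z_k(S)=\Bigl\langle\sum_{\ell=1}^{k-1}N^{g,k}_\ell e_\ell,\ \rho_k(\varphi)e_1\Bigr\rangle,\qquad N^{g,k}_\ell=\sum_{m=1}^{k-1}S_{m,1}^{1-2g}S_{m,\ell},
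\end{equation}
where $\varphi=\left(\begin{smallmatrix}a&-d\\b&c\end{smallmatrix}\right)$ and the bracket is antilinear on the right.

We write $\equiv$ for equality up to a factor $e^{i\pi(j/4+r/k)}$, with $j\in\Z$ and $r\in\Q$ independent of $k$. A change of word or of framing is of this type. Such a factor does not affect the statement of Theorem \ref{theo:main}.

For coprime integers $p,q$ with $q\neq0$, consider the odd function on $\Z/2k\Z$
$$\psi_{p,q}(m)=\sqrt{\frac{2}{k|q|}}\sum_{\substack{n\in\Z/2kq\Z\\ n=m \bmod 2k}}e^{i\pi pn^2/2kq}\,\sin\frac{\pi n}{kq}.$$
We identify it with the vector $\sum_{m=1}^{k-1}\psi_{p,q}(m)e_m$, and we put $\psi_{\pm1,0}=e_1$. Note that
\begin{equation}\label{eq:sym}
\psi_{-p,q}=\overline{\psi_{p,q}},\qquad \psi_{-p,-q}=\pm\psi_{p,q}.
\end{equation}

\begin{lem}[Jeffrey \cite{Je}]\label{lem:jeffrey}
If $U\in\op{SL}(2,\Z)$ has first column $(p,q)$, then $\rho_k(U)e_1\equiv\psi_{p,q}$.
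\end{lem}

This also follows from our reciprocity formula, as we show in Section \ref{sec:proofJ}.

Since $\sS\varphi$ has first column $(-b,a)$, the lemma and (\ref{eq:gluing}) give
$$Z_k(S)\equiv\sum_{m=1}^{k-1}S_{m,1}^{1-2g}\,\psi_{b,a}(m).$$
By (\ref{eq:sym}), changing the sign of $a$ conjugates this sum, up to sign. So we assume $a>0$ until Section \ref{sec:geom}. The summand is even in $m$. We may therefore take half the sum over $m\in\Z/2k\Z$, $m\neq0,k$. With $t=n/2ka$, we obtain
\begin{equation}\label{eq:sum}
Z_k(S)\equiv\kappa\sum_{\substack{t\in\frac1{2ka}\Z/\Z\\ 2at\notin\Z}}e^{2\pi ikabt^2}F(t),
\end{equation}
where
\begin{equation}\label{eq:F}
\kappa=\frac{k^{g-1}}{2^g\sqrt a},\qquad F(z)=\frac{\sin(2\pi z)}{\sin^{2g-1}(2\pi az)}.
\end{equation}

\section{A reciprocity formula with poles}\label{sec:recip}

In this section $a,b,k$ are arbitrary positive integers. The function $F$ is any $1$-periodic meromorphic function on $\C$ whose poles lie in $\frac1{2a}\Z$ and which grows at most exponentially as $|\op{Im}z|\to\infty$. Let $L$ be the line $e^{i\pi/4}\R$, oriented upwards, and let $\{x\}=x-\lfloor x\rfloor$. Put
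\begin{align*}
R(t)&=\mathop{\op{Res}}_{w=0}\Bigl[\frac{e^{\{bt\}w}}{e^w-1}\,e^{bw^2/8\pi ika}\,F\Bigl(t+\frac{w}{4\pi ika}\Bigr)\Bigr], && t\in\tfrac1{2ka}\Z,\\
J(t)&=2ka\int_{L-\ep}e^{2\pi ikabu^2}F(t+u)\,\dd u, && t\in\tfrac1b\Z .
\end{align*}
By Cauchy's theorem, $J(t)$ does not depend on the choice of $\ep\in(0,1/2ab)$. If $t$ is not a pole of $F$, then $R(t)=F(t)$.

\begin{theo}\label{theo:recip}
We have
$$\sum_{t\in\frac1{2ka}\Z/\Z}e^{2\pi ikabt^2}R(t)=\sum_{t\in\frac1b\Z/\Z}e^{-2\pi ikabt^2}J(t).$$
\end{theo}

For $F=1$ this is the classical reciprocity law for quadratic Gauss sums.

\subsection{Proof of Theorem \ref{theo:recip}}

For $j\in\Z$, let
$$G_j(z)=e^{2\pi ika(bz^2-2jz)}F(z),\qquad K_j(z)=\frac{G_j(z)}{e^{4\pi ikaz}-1}.$$
The poles of $K_j$ lie in $\frac1{2ka}\Z$, and
\begin{equation}\label{eq:K}
K_{j-1}=K_j+G_j,\qquad K_{j+b}(z+1)=K_j(z).
\end{equation}
Both $G_j$ and $K_j$ have Gaussian decay at the two ends of any strip parallel to $L$. So for real $s\notin\frac1{2kab}\Z$ we can define
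$$\Phi(s)=2ka\int_{s+L}K_{\lfloor bs\rfloor}(z)\,\dd z .$$
The second relation in (\ref{eq:K}) shows that $\Phi(s+1)=\Phi(s)$.

Take $\ep=1/4kab$ and $t\in\frac1{2kab}\Z$, and put $j=\lfloor bt\rfloor$. The kernel in $\Phi(t+\ep)$ is $K_j$. The kernel in $\Phi(t-\ep)$ is also $K_j$, unless $bt\in\Z$, in which case it is $K_j+G_j$. The only possible pole between the two lines is $t$. Hence
\begin{equation}\label{eq:jump}
\Phi(t+\ep)-\Phi(t-\ep)=4\pi ika\mathop{\op{Res}}_{z=t}K_j\;-\;\mathbf 1_{bt\in\Z}\cdot 2ka\int_{t-\ep+L}G_j(z)\,\dd z .
\end{equation}
To evaluate the two terms, write
$$G_j(t+u)=e^{2\pi ika(bt^2-2jt)}\,e^{4\pi ika\{bt\}u}\,e^{2\pi ikabu^2}F(t+u).$$
The residue vanishes unless $2kat\in\Z$. In that case the substitution $w=4\pi ikau$ shows that the first term of (\ref{eq:jump}) is $e^{2\pi ikabt^2}R(t)$. When $bt\in\Z$ we have $j=bt$, so the second term is $-e^{-2\pi ikabt^2}J(t)$.

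Now sum (\ref{eq:jump}) over $t\in\frac1{2kab}\Z/\Z$. The left side telescopes to zero. \qed

\subsection{Proof of Lemma \ref{lem:jeffrey}}\label{sec:proofJ}

By induction on the length of the word, it is enough to check that
$$\rho_k(\sT^{\pm1})\psi_{p,q}\equiv\psi_{p\pm q,q},\qquad \rho_k(\sS)\psi_{p,q}\equiv\psi_{-q,p}.$$
The first relation holds because $n^2=m^2 \bmod 4k$ in the definition of $\psi_{p,q}(m)$. The second is immediate if $pq=0$, since $\psi_{0,1}=\rho_k(\sS)e_1$. By (\ref{eq:sym}), there remains the case $(p,q)=(b,a)$ with $a,b>0$.

Unfolding the sum as for (\ref{eq:sum}), we find that the $\ell$-th coordinate of $\rho_k(\sS)\psi_{b,a}$ is
$$\frac1{k\sqrt a}\sum_{t\in\frac1{2ka}\Z/\Z}e^{2\pi ikabt^2}\sin(2\pi t)\sin(2\pi a\ell t).$$
By the symmetry $t\mapsto-t$, the product of sines may be replaced by $\frac12(e^{2\pi i(a\ell-1)t}-e^{2\pi i(a\ell+1)t})$. For the entire function $F(z)=e^{2\pi ihz}$, $h\in\Z$, completing the square gives
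$$e^{-2\pi ikabt^2}J(t)=e^{i\pi/4}\sqrt{2ka/b}\;e^{-i\pi(h-2kabt)^2/2kab}.$$
Apply Theorem \ref{theo:recip} with $h=a\ell\mp1$, and put $n=\ell-2kbt$. Then $h-2kabt=an\mp1$, and $n$ runs over the elements of $\Z/2kb\Z$ congruent to $\ell$ modulo $2k$. The result is
$$\rho_k(\sS)\psi_{b,a}=e^{3i\pi/4-i\pi/2kab}\,\psi_{-a,b},$$
as required. \qed

\section{Large level behavior of $Z_k(S)$}\label{sec:asymp}

We return to the function $F$ of (\ref{eq:F}). Apply Theorem \ref{theo:recip} and move the terms attached to the poles of $F$ to the right side. Then (\ref{eq:sum}) becomes the following formula, valid at every level:
\begin{equation}\label{eq:exact}
Z_k(S)\equiv\sum_{t\in\frac1b\Z/\Z}e^{-2\pi ikabt^2}\,\kappa J(t)\;-\sum_{t\in\frac1{2a}\Z/\Z}e^{2\pi ikabt^2}\,\kappa R(t).
\end{equation}
Neither index set depends on $k$. Since $a$ and $b$ are coprime, a point common to both satisfies $2t\in\Z$.

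Write $F(t+u)=\sum_nf_nu^n$ for the Laurent expansion at $t$. When $2at\in\Z$, the pole has order $r$, where
\begin{equation}\label{eq:poles}
\begin{aligned}
&r=2g-1, && f_{-r}=(-1)^{2at}(2\pi a)^{1-2g}\sin(2\pi t) && \text{if } 2t\notin\Z,\\
&r=2g-2, && f_{-r}=(-1)^{2(a+1)t}(2\pi)^{2-2g}a^{1-2g} && \text{if } 2t\in\Z.
\end{aligned}
\end{equation}
In the second case $F(t+u)$ is even in $u$.

\subsection{The integrals and the residues}

\begin{lem}\label{lem:J}
For $t\in\frac1b\Z$, there is an asymptotic expansion
$$J(t)\sim2ka\sum_nf_{2n}\,\Gamma\bigl(n+\tfrac12\bigr)\Bigl(\frac{i}{2\pi kab}\Bigr)^{n+1/2},\qquad i^{1/2}=e^{i\pi/4}.$$
\end{lem}

\begin{proof}
For every $n\in\Z$,
$$\int_{L-\ep}e^{2\pi ikabu^2}u^{2n}\,\dd u=\Gamma\bigl(n+\tfrac12\bigr)\Bigl(\frac{i}{2\pi kab}\Bigr)^{n+1/2}.$$
Indeed, this is the Gauss integral for $n=0$, and integration by parts shows that both sides satisfy the same recursion in $n$. Odd positive powers of $u$ integrate to zero, and odd negative powers do not occur in $F(t+u)$.

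Let $N\geqslant1$, and subtract from $F(t+u)$ its terms of degree less than $2N$. The remainder has no pole at $0$, so its integral may be taken on $L$. On $L$ the remainder is $\bigo(|u|^{2N})$, because $F$ is bounded for $|\op{Im}z|\geqslant1$, and the exponential equals $e^{-2\pi kab|u|^2}$. The integral of the remainder is therefore $\bigo(k^{-N-1/2})$.
\end{proof}

\begin{lem}\label{lem:R}
For $t\in\frac1{2a}\Z$, the residue $R(t)$ is a polynomial in $k$ of degree at most $r$. Its coefficient of degree $r$ is
$$-(2a)^rf_{-r}\sum_{m\neq0}\frac{e^{2\pi imbt}}{m^r}.$$
\end{lem}

\begin{proof}
The Bernoulli polynomials are defined by $e^{\theta w}/(e^w-1)=\sum_{p\geqslant0}B_p(\theta)w^{p-1}/p!$. Multiplying the three series in the definition of $R(t)$, we get the finite sum
$$R(t)=\sum_{p,m\geqslant0}\frac{B_p(\{bt\})}{p!}\,\frac{(b/2)^m}{m!}\,f_{-p-2m}\,(4\pi ika)^{p+m}.$$
Only terms with $p+2m\leqslant r$ occur, so the degree $r$ is reached only for $p=r$, $m=0$. The lemma follows from the Fourier series $(2\pi i)^rB_r(\{x\})/r!=-\sum_{m\neq0}e^{2\pi imx}m^{-r}$, valid for $r\geqslant2$.
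\end{proof}

\subsection{The leading terms}

Introduce the function
\begin{equation}\label{eq:V}
V(s)=2^{2g}\pi^{g-1}\sum_{m\geqslant1}\frac{\sin(\pi ms)}{m^{2g-1}}.
\end{equation}
It is odd and $2$-periodic. Since $g\geqslant2$, it is $\mathcal C^1$ and may be differentiated term by term.

\begin{prop}\label{prop:leading}
Each amplitude $\kappa J(t)$ or $-\kappa R(t)$ in (\ref{eq:exact}) has a complete asymptotic expansion, with exponents of $k$ decreasing by integer steps. The first terms are:
\begin{align*}
\kappa J(t):\quad&\Bigl(\frac k{2\pi}\Bigr)^{g-1/2}e^{i\pi/4}\,\frac{\pi^{g-1/2}}{\sqrt b}\,F(t) && \text{if } 2t\notin\Z,\\
\kappa J(t):\quad&k^{2g-3/2}\,e^{i\pi/4}\,i^{g-1}\,\frac{b^{g-3/2}\pi^{1-g}}{\sqrt2\,a^g}\,\frac{(g-1)!}{(2g-2)!} && \text{if } 2t\in\Z,\\
-\kappa R(t):\quad&\Bigl(\frac k{2\pi}\Bigr)^{3g-2}\,\frac{i\,(-1)^{2at}}{2\sqrt a}\,\sin(2\pi t)\,V(2bt) && \text{if } 2t\notin\Z,\\
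-\kappa R(t):\quad&\Bigl(\frac k{2\pi}\Bigr)^{3g-3}\,\frac{(-1)^{2(a+1)t}}{4\pi a^{3/2}}\,V'(2bt) && \text{if } 2t\in\Z.
\end{align*}
The expansions of the last two terminate.
\end{prop}

\begin{proof}
The first line is the term $n=0$ of Lemma \ref{lem:J}. The second is the term $n=1-g$, computed with (\ref{eq:poles}) and
$$\Gamma\bigl(\tfrac32-g\bigr)=(-4)^{g-1}\sqrt\pi\,\frac{(g-1)!}{(2g-2)!}.$$
Here the sign $(-1)^{2(a+1)t}$ is $+1$, because $t=\frac12$ occurs only when $b$ is even, hence $a$ odd.

The last two lines follow from Lemma \ref{lem:R} and (\ref{eq:poles}). The series in that lemma equals $i\,2^{1-2g}\pi^{1-g}V(2bt)$ for $r=2g-1$, and $2^{1-2g}\pi^{-g}V'(2bt)$ for $r=2g-2$.
\end{proof}

Two examples, not needed for the proof, illustrate the corrections mentioned in the introduction. For $(a,b)=(1,2)$, the sum (\ref{eq:sum}) is a multiple of $\sum_{m=1}^{k-1}e^{i\pi m^2/k}\sin^{2-2g}(\pi m/k)$. It vanishes for odd $k$, by the symmetry $m\mapsto k-m$. This agrees with the phase $(-1)^k$ that (\ref{eq:exact}) attaches to both $J(\frac12)$ and $R(\frac12)$. Next, the computation of $J$ remains valid for $g=1$. For $g=a=b=1$, Gauss's formula evaluates (\ref{eq:sum}) as $e^{i\pi/4}\sqrt{k/2}-(1+i^k)/2$, which confirms the constant $1/\sqrt2$.

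\section{Geometric meaning of the terms}\label{sec:geom}

From now on $a$ may have either sign. The material of this section is classical, and we include the computations to fix constants and signs. Let $H=\op{diag}(2\pi i,-2\pi i)$.

\subsection{Volumes of the moduli spaces}\label{sec:vol}

The spaces $\mo(\Si,s)$ are connected \cite{AMM}. They have dimension $6g-6$ for $s=0,1$. For $0<s<1$ they form a smooth family of compact symplectic manifolds of dimension $6g-4$. We normalize the Atiyah-Bott form $\omega$ so that $\omega/2\pi$ corresponds to level one, and set $v_g(s)=\int\omega^{3g-2}/(3g-2)!$.

\begin{lem}[Witten \cite{Wi2}, see also \cite{MW}]\label{lem:vol}
For $0<s<1$, we have $v_g(s)=V(s)$.
\end{lem}

\begin{proof}
We recall Witten's argument. Verlinde numbers are Riemann-Roch numbers \cite{BL}: if $\ell$ is odd and $s=(\ell-1)/(k-2)\in(0,1)$, then
$$N^{g,k}_\ell=\int_{\mo(\Si,s)}e^{(k-2)\omega/2\pi}\op{Todd}.$$
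So for rational $s$, the volume $v_g(s)$ is the limit of $(2\pi/k)^{3g-2}N^{g,k}_\ell$ along such pairs $(k,\ell)$. In the Verlinde sum (\ref{eq:gluing}), the terms $m$ and $k-m$ are equal, and $k\sin(\pi m/k)\geqslant2m$ for $m\leqslant k/2$. By dominated convergence the limit is $V(s)$. Both functions are continuous, so they agree for all $s\in(0,1)$.
\end{proof}

\subsection{Components of the character variety}

The classes $\nu=a\mu+b\lambda$ and $\nu'=-d\mu+c\lambda$ form a positive basis of $H_1(C\times S^1)$, and $\pi_1(S)$ is obtained from $\pi_1(\Si)\times\Z\lambda$ by killing $\nu$. Given a morphism $\rho:\pi_1(S)\to\op{SU}(2)$, there is a unique $t\in[0,\frac12]$ such that $\rho(\nu')=e^{tH}$ after conjugation. Since $\lambda=d\nu+a\nu'$ and $\mu=c\nu-b\nu'$, we then have
\begin{equation}\label{eq:hol}
\rho(\lambda)=e^{atH},\qquad\rho(\mu)=e^{-btH}.
\end{equation}
In particular $\alpha=\pm2\pi at$ and $\beta=\pm2\pi bt$ modulo $2\pi$.

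\begin{lem}\label{lem:components}
The parameter $t$ identifies $X$ with the set of $t\in[0,\frac12]$ such that $bt\in\Z$ or $2at\in\Z$. Under this identification,
\begin{align*}
X_1&=\tfrac1b\Z\cap(0,\tfrac12), & X_2&=\tfrac1{2a}\Z\cap(0,\tfrac12),\\
X_3&=\{0,\tfrac12\}\cap\tfrac1b\Z, & X_4&=\{0,\tfrac12\}\setminus\tfrac1b\Z .
\end{align*}
The components in $X_1$ are tori of dimension $2g$, and the others are the spaces $\mo(\Si,\beta/\pi)$.
\end{lem}

\begin{proof}
Suppose $2at\notin\Z$. Then $\rho(\lambda)$ is not central and commutes with the image of $\rho$, so this image is diagonal. As $\mu$ is a product of commutators, $\rho(\mu)=1$, that is $bt\in\Z$. For such a $t$, the restriction of $\rho$ to $\pi_1(\Si)$ is an arbitrary diagonal morphism, and we get a torus of dimension $2g$.

Suppose $2at\in\Z$. Then $\rho(\lambda)=(-1)^{2at}$ is central. The restriction of $\rho$ to $\pi_1(\Si)$ is subject only to (\ref{eq:hol}), and we get $\mo(\Si,\beta/\pi)$.

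Thus $t$ is a continuous function on $\mo(S)$ with finitely many values and connected level sets. The description of the $X_i$ follows from (\ref{eq:hol}) and the coprimality of $a$ and $b$.
\end{proof}

\subsection{The phases}

We use the normalization $\op{CS}(A)=\frac1{4\pi}\int_S\op{tr}(A\wedge\dd A+\frac23A^3)$ and a formula of Kirk and Klassen \cite{KK}. Let $\rho_s$, $0\leqslant s\leqslant1$, be a piecewise smooth path of morphisms $\pi_1(\Si\times S^1)\to\op{SU}(2)$, with $\rho_s(\nu)=e^{\xi(s)H}$ and $\rho_s(\nu')=e^{\eta(s)H}$. If $\xi(0)$ and $\xi(1)$ are integers, then
\begin{equation}\label{eq:KK}
\op{CS}(\rho_1)-\op{CS}(\rho_0)=-4\pi\int\eta\,\dd\xi \mod 2\pi .
\end{equation}

Since the sign matters, we recall the computation. Use coordinates $(r,u,v)$ on the solid torus, with $u,v\in\R/\Z$ running along $\nu,\nu'$. The orientation of $S$ is then $-\dd r\wedge\dd u\wedge\dd v$. Represent $\rho_s$ by a flat connection equal to $H(\xi\,\dd u+\eta\,\dd v)$ near the boundary. Extend it by $H(\chi(r)\xi\,\dd u+\eta\,\dd v)$, where $\chi$ goes from $0$ near the core to $1$ near the boundary. The variation of $\op{CS}$ is $\frac1{2\pi}\int\op{tr}(F_A\wedge\delta A)=4\pi\xi\,\delta\eta$. When $\xi\in\Z$, there is also a flat extension, namely the gauge transform of $H\eta\,\dd v$ by a map on the disc equal to $e^{\xi uH}$ near its boundary. The Chern-Simons integral of the first extension exceeds that of the second by $4\pi\xi\eta$, because the difference vanishes at $\eta=0$ and has derivative $4\pi\xi$. Subtracting these endpoint terms from $4\pi\int\xi\,\dd\eta$ gives (\ref{eq:KK}).

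\begin{lem}\label{lem:CS}
On the component with parameter $t$, we have $\op{CS}=2\pi abt^2$ if $2at\in\Z$, and $\op{CS}=-2\pi abt^2$ if $bt\in\Z$.
\end{lem}

\begin{proof}
Describe boundary values by $\rho(\lambda)=e^{pH}$ and $\rho(\mu)=e^{-qH}$. Then $\xi=bp-aq$ and $\eta=cp+dq$, so $\dd\xi\wedge\dd\eta=\dd p\wedge\dd q$.

A segment on which $q\in\Z$ lifts to a path of morphisms that are trivial on $\pi_1(\Si)$. A segment on which $2p\in\Z$ also lifts: send the first pair of standard generators of $\pi_1(\Si)$ to $e^{-qH/2}$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, whose commutator is $e^{-qH}$, and send the other generators to $1$. When $q\in\Z$ this pair can be joined to $(1,1)$ through commuting pairs, so the two kinds of lifts can be concatenated.

We can thus join the trivial morphism to the component $t$ above the broken line
\begin{align*}
&(0,0)\to(at,0)\to(at,bt) && \text{if } 2at\in\Z,\\
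&(0,0)\to(0,bt)\to(at,bt) && \text{if } bt\in\Z .
\end{align*}
Close this line by the segment from $(at,bt)$ to the origin, on which $\xi=0$. By (\ref{eq:KK}) and Stokes' formula, $\op{CS}$ is $4\pi$ times the signed area of the resulting triangle. This area is $abt^2/2$ in the first case and $-abt^2/2$ in the second.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Changing the sign of $a$ conjugates $Z_k(S)$ up to $\equiv$, and changes the sign of $\op{CS}$ by Lemma \ref{lem:CS}. So we may assume $a>0$ and use (\ref{eq:exact}).

Group the terms $t$ and $-t$. By Lemma \ref{lem:components}, the integrals are then indexed by $X_1\cup X_3$ and the residues by $X_2\cup X_3\cup X_4$. By Lemma \ref{lem:CS}, every phase is $e^{ik\op{CS}(x)}$. Proposition \ref{prop:leading} gives the expansions and their exponents. The integrals indexed by $X_3$ produce the coefficients $b_\ell$, and all other terms produce the coefficients $a_\ell$.

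The first terms in Proposition \ref{prop:leading} are even in $t$. They are therefore doubled for $X_1$ and $X_2$, and counted once for $X_3$ and $X_4$. It remains to express them in terms of $\alpha$ and $\beta$, using $t=c\,at+d\,bt$ and Lemma \ref{lem:vol}.
\begin{itemize}
\item On $X_1$ we have $bt\in\Z$. Hence $\sin(2\pi t)=\pm\sin(c\alpha)$ and $F(t)=\pm(\sin\alpha)^{1-2g}\sin(c\alpha)$.
\item On $X_2$ we have $2at\in\Z$. Hence $\sin(2\pi t)=\pm\sin(d\beta)$, and $V(2bt)=\pm v_g(\beta/\pi)$.
\item The integer $2bt$ is even on $X_3$ and odd on $X_4$. Hence $V'(2bt)$ equals $v_g'(0)$ and $v_g'(1)$ respectively.
\end{itemize}
This gives the values of $a_0(x)$ and $b_0(x)$ in the statement. \qed

\end{document}
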